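\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\gon}{gon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A classification of the curves without plane models of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Keem and Martens showed that a curve of large genus $g$ whose plane models have minimal degree $g+2-t$ is a double cover of a curve of genus at most $t$. We determine exactly which double covers occur. If $g \geq 6t+10$, the minimal degree is $g+2-t$ if and only if the curve is a double cover of a curve of genus $h$ and gonality $2h+1-t$. This rests on an exact formula for double covers, which shows that Shin's lower bound is always attained in large genus. Both results extend to birational models in $\PP^r$.
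\end{abstract}

\section{Introduction} \label{intro}

Let $C$ be a smooth irreducible complex projective curve of genus $g$, and let $r \geq 2$. By a \emph{model} of $C$ in $\PP^r$ we mean a possibly singular curve that spans $\PP^r$ and is birational to $C$. We write $s_C(r)$ for the least degree of such a model. By the general position theorem \cite[III.1]{ACGH}, projecting a model in $\PP^{r+1}$ from a general point on it gives a model in $\PP^r$. Together with Riemann--Roch this yields
\begin{equation} \label{projection}
 s_C(r) \leq s_C(r+1) - 1 \qquad \text{and} \qquad s_C(r) \leq g + r.
\end{equation}
Without the birationality requirement one obtains the \emph{gonality sequence}: $d_r(C)$ is the least degree of a line bundle with at least $r+1$ independent sections. In particular $d_1(C) = \gon(C)$. Recall that
\[ \gon(C) \leq (g+3)/2 \qquad \text{and} \qquad d_r(C) \leq g + r. \]

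\noindent The numbers $d_r(C)$ can only drop under specialization, but $s_C(r)$ can move in either direction. For plane models, two reference values are:
\begin{itemize}
 \item $s_C(2) = g + 2 - \lfloor g/3 \rfloor$ for a general curve, a value going back to Severi \cite{Severi};
 \item $s_C(2) = g+2$ for a hyperelliptic curve.
\end{itemize}
More generally, double covers tend to have no plane model of small degree. If $C$ is a double cover of a curve $\Gamma$ of genus $h$, and $g$ is large compared to $h$, then Shin \cite{Shin} proved that
\[ s_C(2) \geq g - 2h + 1 + \gon(\Gamma), \]
improving on a bound of Harui, Kato and Ohbuchi \cite{HKO}. He also gave an upper bound, which agrees with the lower bound when $\Gamma$ is hyperelliptic, and an example in which the lower bound is attained. Our first result gives the exact value, with no generality assumption on $\Gamma$ or on the branch divisor.

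\begin{theorem} \label{formula}
Let $C \to \Gamma$ be a double cover of curves of genera $g$ and $h$, and let $r \geq 2$. If $g \geq 4h - 1 + d_{r-1}(\Gamma)$ then
\[ s_C(r) = g - 2h + 1 + d_{r-1}(\Gamma). \]
\end{theorem}

\begin{example}
Let $g \geq 29$ and $h = 6$. If $\Gamma$ is a smooth plane quintic then $d_1(\Gamma) = 4$ and $d_2(\Gamma) = 5$, so that $s_C(2) = g-7$ and $s_C(3) = g-6$. If $\Gamma$ is trigonal then $d_1(\Gamma) = 3$ and $d_2(\Gamma) = 6$, so that $s_C(2) = g-8$ and $s_C(3) = g-5$.
\end{example}

\noindent Our main application concerns the following problem, studied by Keem and Martens \cite{KM}; see also the survey \cite{Keem}.

\begin{question} \label{problem}
Fix an integer $t \geq 0$. Which curves of large genus $g$ satisfy $s_C(2) = g + 2 - t$?
\end{question}

\noindent The main theorem of \cite{KM} is a necessary condition: $C$ must be a double cover of a curve of genus at most $t$. This condition is not sufficient. In large genus it is also known that
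\begin{itemize}
 \item[(a)] $t = 0$ and $t = 1$ characterize hyperelliptic and bielliptic curves \cite{KM};
 \item[(b)] $t = 2$ does not occur \cite{HKO};
 \item[(c)] double covers of hyperelliptic curves of genus $h$ have $t = 2h-1$ \cite{Shin}.
\end{itemize}
We answer Question~\ref{problem} for every $t$, and its analogue for every $r$.

\begin{theorem} \label{classification}
Let $t \geq 0$ and let $C$ be a curve of genus $g \geq 6t + 10$. Then $s_C(2) = g + 2 - t$ if and only if $C$ is a double cover of a curve $\Gamma$ of genus $h$ with
\[ 2h + 1 - \gon(\Gamma) = t. \]
More generally, let $r \geq 2$ and $g \geq 3 \cdot 2^{r-1}(t+1) + 4$. Then $s_C(r) = g + r - t$ if and only if $C$ is a double cover of a curve $\Gamma$ of genus $h$ with
\[ 2h + r - 1 - d_{r-1}(\Gamma) = t. \]
\end{theorem}

\noindent The difficulty in both theorems is that the existence theorem of Brill--Noether theory says nothing about birationality: the series it provides could all be pulled back from other curves, with base points added. We deal with this in two ways. In Section~\ref{sect_double} we prove Theorem~\ref{formula} by writing the equation of the branch divisor in the form $\alpha^2 - \beta\gamma$, which we do by perturbing a well-chosen solution of $\alpha^2 - \beta\gamma = 0$. In Section~\ref{sect_polar} we treat arbitrary curves, using an intersection number to which moving base points do not contribute. Theorem~\ref{classification} is deduced in Section~\ref{sect_classification}. The proofs do not use the results of \cite{HKO,KM,Shin}.

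\begin{remark}
We do not determine the best genus bound in Theorem~\ref{classification}. For $r=2$ and $t \geq 1$ it lies between $3t+3$ and $6t+10$; see Example~\ref{general}.
\end{remark}

\section{Models of double covers} \label{sect_double}

Let $\pi : C \to \Gamma$ be a double cover of curves of genera $g$ and $h$, with involution $\iota$. We write tensor products of line bundles additively. There are a line bundle $\eta$ on $\Gamma$, a section $\sigma \in H^0(2\eta)$ cutting out the reduced branch divisor, and an anti-invariant section $\tau \in H^0(\pi^*\eta)$ with $\tau^2 = \pi^*\sigma$. By Riemann--Hurwitz, $\eta$ has degree
\[ b = g - 2h + 1. \]
Theorem~\ref{formula} is a consequence of the following statement.

\begin{theorem} \label{bounds}
Let $r \geq 2$. One always has $s_C(r) \geq b + d_{r-1}(\Gamma)$. Conversely, if $A$ is a base point free line bundle on $\Gamma$ of degree $a \leq b - 2h$ with $h^0(A) \geq r$, then $s_C(r) \leq b + a$.
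\end{theorem}

\noindent Indeed, a line bundle computing $d_{r-1}(\Gamma)$ is base point free, and for this bundle the condition $a \leq b - 2h$ is the hypothesis of Theorem~\ref{formula}. For $r=2$ the first assertion is Shin's bound.

\begin{proof}
Consider a model of degree $d$ in $\PP^r$, given by a line bundle $M$ and a base point free subspace $W \subset H^0(M)$. All but finitely many fibers of $\pi$ impose two conditions on $W$, and the remaining ones impose one. So a general element of $W$ vanishes on no entire fiber, that is, it is a nowhere vanishing section of $\pi_* M$. This gives an exact sequence
\[ 0 \to \OO_\Gamma \to \pi_* M \to \det \pi_* M \to 0, \]
whence $h^0(\det \pi_* M) \geq r$. By Riemann--Roch $\deg \pi_* M = d - b$, and the first assertion follows.

Now let $A$ be as in the statement. Fix a base point free pencil in $H^0(A)$, and let $x : \Gamma \to \PP^1$ be the corresponding map of degree $a$. Consider the quadratic map
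\[ Q : U \to H^0(2\eta) : (\alpha,\beta,\gamma) \mapsto \alpha^2 - \beta\gamma, \]
where $U = H^0(\eta) \oplus H^0(\eta + A) \oplus H^0(\eta - A)$. The four line bundles involved have degree at least $2h$, so
\begin{equation} \label{reldim}
 \dim U - h^0(2\eta) = 3(b-h+1) - (2b-h+1) = b - 2h + 2.
\end{equation}
We proceed in four steps.

\begin{itemize}
\item \emph{A zero of $Q$.}
Let $\varepsilon \in \{0,1\}$ have the parity of $b - a$. Fix an effective divisor $\Psi$ of degree $\varepsilon$, with equation $\psi$. Since $(b - a - \varepsilon)/2 \geq h$, Lemma~\ref{root} below provides a line bundle $N$ with
\[ 2N = \eta - A - \Psi, \qquad h^1(N) = 0, \qquad h^0(N) \geq 1. \]
Choose a non-zero $u \in H^0(N)$, and a reduced fiber $q_1 + \dots + q_a$ of $x$ that avoids the zeros of $u$, $\psi$ and $\sigma$. Since $A = x^*\OO(1)$, the fibers of $A$ at the $q_i$ are identified with one another, and we identify them with $\CC$.

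For every point $q$ the bundle $A - q$ is effective, so $N + A - q$ is non-special. Hence $N + A$ is base point free. Moreover, because $h^1(N) = 0$, a section of $N+A$ can take arbitrary values at $q_1, \dots, q_a$. Therefore a general $v \in H^0(N + A)$ has no zero in common with $u$, and the numbers $(v/u)(q_i)$ are pairwise distinct. We put
\[ p_0 = (\psi u v, \, \psi v^2, \, \psi u^2) \in Q^{-1}(0). \]

\item \emph{The dimension of $Q^{-1}(0)$ at $p_0$ is at most $b - 2h + 2$.}
Let $(\alpha,\beta,\gamma)$ be a non-zero element of $Q^{-1}(0)$, and let $\Psi'$ be its divisor of common zeros, with equation $\psi'$. After dividing by $\psi'$, we have a symmetric matrix with entries $\beta,\alpha,\gamma$ that has rank one at every point. Hence
\begin{equation} \label{rankone}
 (\alpha,\beta,\gamma) = (\psi' u' v', \, \psi' v'^2, \, \psi' u'^2)
\end{equation}
for a line bundle $N'$ with $2N' = \eta - A - \Psi'$ and sections $u' \in H^0(N')$, $v' \in H^0(N' + A)$. The triples with at least two common zeros, counted with multiplicity, form a closed subset of $U$ not containing $p_0$. So near $p_0$ we have $\deg \Psi' \leq 1$, and then $\deg \Psi' = \varepsilon$ by parity.

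The pairs $(\Psi', N')$ with $\deg \Psi' = \varepsilon$ form a projective scheme of dimension $\varepsilon$. Let $X$ be the projective scheme of all $(\Psi', N', [u' : v'])$ lying over it, where $(u',v') \neq (0,0)$. Formula \eqref{rankone} defines a morphism $X \to \PP(U)$ whose image contains a neighborhood of $[p_0]$ in $\PP(Q^{-1}(0))$. Comparing divisors of zeros shows that the only point over $[p_0]$ is $(\Psi, N, [u:v])$. Near this point $N'$ and $N' + A$ are non-special, so there $X$ has dimension
\[ \varepsilon + h^0(N) + h^0(N+A) - 1 = b - 2h + 1. \]
As $X$ is proper, the claim follows.

\item \emph{Solving $Q = \sigma$.}
Let $U^\circ \subset U$ be the set of triples for which all $\gamma(q_i)$ are non-zero and no two of the polynomials
\begin{equation} \label{quadratics}
 \gamma(q_i) T^2 - 2\alpha(q_i) T + \beta(q_i), \qquad i = 1, \dots, a,
\end{equation}
have a common root. This set is open and stable under scaling. It contains $p_0$, for which the only root of the $i$th polynomial is $(v/u)(q_i)$.

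By \eqref{reldim} and the previous step, $p_0$ is an isolated zero of the restriction of $Q$ to a general affine subspace of dimension $h^0(2\eta)$ through $p_0$. A holomorphic map between manifolds of the same dimension is open near an isolated point of a fiber. So $Q(U^\circ)$ contains a neighborhood of $0$. Since $Q$ is homogeneous, $Q(U^\circ)$ is all of $H^0(2\eta)$. In particular there is a triple $(\alpha,\beta,\gamma) \in U^\circ$ with
\[ \alpha^2 - \beta \gamma = \sigma. \]

\item \emph{The model.}
Consider the rational section $y = (\alpha + \tau)/\gamma$ of $\pi^* A$. It satisfies
\[ y + \iota y = 2\alpha/\gamma, \qquad y \cdot \iota y = \beta/\gamma, \qquad y - \iota y = 2\tau/\gamma. \]
The number of poles of $y$ over a point $q \in \Gamma$, counted with multiplicity, is at most the order of $\gamma$ at $q$. This follows from the second identity if all points over $q$ are poles, and from the first one otherwise. So the polar divisor $D$ of $y$ has degree at most $b - a$.

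The values of $y$ at the two points over $q_i$ are the roots of \eqref{quadratics}, and they differ because $\sigma(q_i) \neq 0$. Thus $y$ takes $2a$ distinct values on a fiber of the map $x \circ \pi$, which has degree $2a$. It follows that $y$ and the pencil together define a birational map. Extend the pencil to an $r$-dimensional subspace of $H^0(A)$. Along with $y$, which is not invariant, this gives $r+1$ independent sections of $\pi^* A + D$. They define a model in $\PP^r$ of degree at most $2a + (b - a) = b + a$. \qedhere
\end{itemize}
\end{proof}

\begin{remark}
The description of line bundles on $C$ by solutions of $\alpha^2 - \beta\gamma = \sigma$ is classical. For $\Gamma = \PP^1$ it is due to Jacobi and Mumford \cite[IIIa]{Mumford}, and in general it is the spectral correspondence of \cite{BNR}. In that language $Q$ is the Hitchin map on the trace-free $\eta$-twisted Higgs fields of the fixed bundle $\OO_\Gamma \oplus A$. The passage from the dimension of $Q^{-1}(0)$ to surjectivity imitates the standard use of Laumon's theorem on the nilpotent cone \cite{Laumon}.
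\end{remark}

\noindent It remains to justify the choice of $N$, which comes down to a well-known property of theta functions.

\begin{lemma} \label{root}
A line bundle on $\Gamma$ of even degree at least $2h-2$ has a non-special square root.
\end{lemma}

\begin{proof}
We may assume that $h \geq 1$. Take any square root $N_0$, and an effective divisor $F$ such that $N_0 - F$ has degree $h-1$. It suffices to find a $2$-torsion point $\delta$ with $h^0(N_0 + \delta - F) = 0$. The $4^h$ functions $\vartheta[m](2z)$, with $m$ a half-integer characteristic, form a basis of the theta functions of order four \cite[II.1]{Mumford}, so they have no common zero. This means that no coset of the $2$-torsion subgroup is contained in the theta divisor.
\end{proof}

\noindent We will also need a cruder upper bound that holds for all double covers.

\begin{lemma} \label{crude}
One has $s_C(2) \leq 2h + 2 + \max \{ 1, h^0(\eta) \}$.
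\end{lemma}

\begin{proof}
Write $e = \max\{1, h^0(\eta)\}$. By adding general points to $\eta$ we obtain a non-special line bundle $L_0$ with $h^0(L_0) = e$. Let $q_1 \in \Gamma$ be general. Then $L_0 + q_1$ is base point free. Indeed, $L_0 - q$ is special for only finitely many points $q$, and for these $h^1(L_0 - q) = 1$, so that $L_0 + q_1 - q$ is non-special for all $q$.

Let $L = L_0 + q_1 + q_2$ for any point $q_2$. Both $L$ and $L - q_2$ are base point free, so the fiber through $q_2$ of the map defined by $L$ is a single reduced point. This map is therefore birational onto its image. Let $\lambda$ be a non-zero section of $L - \eta$. The pull-back of $H^0(L)$ and the anti-invariant section $\lambda\tau$ define a model of $C$ in $\PP^{e+2}$, of degree $2 \deg L = 2(e + h + 1)$. Now apply \eqref{projection} $e$ times.
\end{proof}

\section{From polar parts to coverings} \label{sect_polar}

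In this section $C$ is an arbitrary curve of genus $g \geq 1$. We show that $s_C(2)$ can only be large if a gonality map factors through a curve of small genus.

Let $A$ be a line bundle on $C$ of degree $k \geq 0$, and let $C_j$ be the $j$th symmetric power, with $j \geq 1$. Let $\mathcal{E}$ be the rank $j$ vector bundle on $C_j$ whose fiber at $D$ is the space $H^0(A(D)/A)$ of \emph{polar parts} along $D$. Denote by $P_j(A)$ the bundle of lines in $\mathcal{E}$, which has dimension $2j-1$, and put $H = c_1(\OO(1))$. We write $\xi$ for the class of the divisor $p + C_{j-1}$ in $C_j$, and also for its pull-back to $P_j(A)$.

The coboundary map $\mathcal{E} \to H^1(A) \otimes \OO$ yields $h^1(A)$ sections of $\OO(1)$. Their common zero locus is
\[ Z_j(A) = \left\{ \, (D,[y]) \ \middle| \ D \in C_j, \ 0 \neq y \in H^0(A + D)/H^0(A) \, \right\}. \]

\begin{lemma} \label{segre}
Suppose that $m = 2j - 1 - h^1(A)$ is positive. Then $Z_j(A)$ contains an irreducible closed subvariety $Z$ of dimension $m$ for which $H^m \cdot Z$ and $H^{m-1} \cdot \xi \cdot Z$ are not both zero.
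\end{lemma}

\begin{proof}
The class $H^{h^1(A)}$ is represented by an $m$-cycle supported on $Z_j(A)$, namely the localized top Chern class \cite[14.1]{Fulton}. So it suffices to show that $H^{2j-1}$ and $H^{2j-2} \cdot \xi$ are not both zero.

The residue pairing identifies $\mathcal{E}$ with the dual of the tautological bundle of $K_C - A$. By \cite[VIII.2]{ACGH}, its total Chern class is
\[ c(\mathcal{E}) = (1 + \xi)^{j + k - g + 1} \exp \left( -\theta/(1+\xi) \right), \]
where $\theta$ is the theta class. Moreover $\xi^{j-l}\theta^l = l! \binom{g}{l}$ for $0 \leq l \leq j$, by Poincar\'e's formula. The push-forward of $\sum_i H^i$ to $C_j$ is $c(\mathcal{E})^{-1}$. Hence our two numbers are the coefficients $f_j$ and $f_{j-1}$ of
\[ f(z) = (1+z)^{g-j-k-1}\left(1 + \frac{z}{1+z}\right)^g = \frac{(1+2z)^g}{(1+z)^{j+k+1}} = \sum_i f_i z^i. \]
The function $(1+z)(1+2z)f'/f$ is a polynomial of degree at most one. So for every $i \geq 1$, the number $(i+1)f_{i+1}$ is a linear combination of $f_i$ and $f_{i-1}$. If $f_{j-1} = f_j = 0$ then $f$ would be a polynomial, but it has a pole at $z = -1$.
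\end{proof}

\begin{theorem} \label{covering}
Let $x : C \to \PP^1$ have degree $k = \gon(C)$, and let $d = s_C(2) - 1$. Then $x$ factors through a map $C \to \Gamma$ of degree $n \geq 2$, onto a curve of genus $h$ and gonality $k/n$, such that at least one of the following holds:
\begin{align}
 (2 - 1/n)(d - k) & \leq g - k + 2, \label{special} \\
 (1 - 1/n)(2d - k) & \leq g - h + 1. \label{nonspecial}
\end{align}
\end{theorem}

\begin{proof}
By the minimality of $k$, the equality $\gon(\Gamma) = k/n$ holds for every factorization of $x$. For the same reason $A = x^*\OO(1)$ has $h^0(A) = 2$, and hence $h^1(A) = g - k + 1$. Projecting a plane model from one of its points shows that $d \geq k$. Put
\[ j = d - k, \qquad m = 2j - 1 - h^1(A) = 2j - g + k - 2. \]
If $m \leq 0$ then \eqref{special} holds with $\Gamma = \PP^1$ and $n = k$. So assume that $m \geq 1$, which implies $j \geq 1$, and let $Z \subset Z_j(A)$ be as in Lemma~\ref{segre}.

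Take a point $(D,[y]) \in Z_j(A)$. The net spanned by $H^0(A)$ and $y$ has degree $d < s_C(2)$, so it is not birational. Hence $x = x' \circ \pi$ for a map $\pi : C \to \Gamma$ of degree $n \geq 2$, and $y$ is the pull-back of a rational section $y'$ of $A' = x'^*\OO(1)$. Note that $h^0(A') = 2$. The polar divisor $F$ of $y'$ has some degree $\ell \geq 1$, and $\pi^* F \leq D$. Thus our point lies in the image of the morphism
\[ \mu : P_\ell(A') \times C_{j - n\ell} \to P_j(A) : \left( (F,[y']), D' \right) \mapsto (\pi^* F + D', [\pi^* y']). \]
This morphism is induced by an inclusion of bundles of polar parts. Therefore $\mu^* \OO(1)$ is the pull-back of $\OO(1)$ from the first factor.

There are finitely many fields between $\CC(x)$ and $\CC(C)$, and finitely many possible $\ell$. For each choice, consider the open subset of $Z_\ell(A')$ where $F$ is exactly the polar divisor of $y'$, and let $Y$ run through the irreducible components of its closure. We have shown that the finitely many closed sets $\mu(Y \times C_{j - n\ell})$ cover $Z_j(A)$. So one of them contains $Z$, and we fix the corresponding $\Gamma$, $\ell$ and $Y$.

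Choose a subvariety of $Y \times C_{j - n\ell}$ that maps generically finitely onto $Z$. If $\dim Y < m - 1$ then $\mu^* H^{m-1}$ vanishes on it. By the projection formula, this contradicts the choice of $Z$. We conclude that
\begin{equation} \label{lower}
 \dim Y \geq m - 1 = 2j - g + k - 3.
\end{equation}

Next we bound $\dim Y$ from above. Let $S$ be the image of $Y$ in $\Gamma_\ell$, and write $h^0(A' + F) = 2 + i$ for a general $F \in S$. Then $\dim Y \leq \dim S + i - 1$. There are two cases.
\begin{itemize}
 \item If $A' + F$ is special, then the members of $|K_\Gamma - A'|$ containing $F$ form a non-empty linear subspace of codimension $\ell - i$. Each member contains only finitely many effective divisors, so $\dim S \leq \ell - i$. Hence $\dim Y \leq \ell - 1$.
 \item If $A' + F$ is non-special, then $i = k/n + \ell - h - 1$. Since $\dim S \leq \ell$, we get $\dim Y \leq 2\ell + k/n - h - 2$.
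\end{itemize}
Combined with \eqref{lower} and $\ell \leq j/n$, the first case gives \eqref{special} and the second gives \eqref{nonspecial}.
\end{proof}

\section{Curves without models of small degree} \label{sect_classification}

We now put the two previous sections together. Write
\[ t_r = g + r - s_C(r) \geq 0. \]
The first step is an effective form of the theorem of Keem and Martens, with a slightly weaker bound on the genus of the base. Theorem~\ref{formula} will then replace this bound by an equality.

\begin{theorem} \label{effective}
If $g \geq 6t_2 + 10$ then $C$ is a double cover of a curve of genus at most $t_2 + 2$.
\end{theorem}

\begin{proof}
Abbreviate $t = t_2$ and apply Theorem~\ref{covering}, in which $d = g + 1 - t$. Recall that $k \leq (g+3)/2$ and $k/n \leq (h+3)/2$.
\begin{itemize}
 \item Suppose that \eqref{special} holds. As $n \geq 2$, we get $3d \leq 2g + k + 4 \leq (5g + 11)/2$. This means that $g \leq 6t + 5$, which is excluded.
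 \item Suppose that \eqref{nonspecial} holds with $n \geq 3$. Using $h \geq 2k/n - 3$, we get
 \[ 2(n-1)d \leq n(g+4) + (n-3)k \leq \tfrac{3}{2}(n-1)(g+4). \]
 So $d \leq 3g/4 + 3$. This means that $g \leq 4t + 8$, which is excluded too.
\end{itemize}
Therefore $n = 2$ and \eqref{nonspecial} holds. It reads $h - k/2 \leq t$, and since $k/2 \leq (h+3)/2$ it implies
\[ h \leq 2t + 3. \]
We now use the notation of Section~\ref{sect_double}. Lemma~\ref{crude} gives
\[ \max\{1, h^0(\eta)\} \geq g - 2h - t = b - 1 - t. \]
If $\eta$ is special or has no sections, then the left-hand side is at most $b/2 + 1$ by Clifford's theorem. In that case $b \leq 2t + 4$ and $g = b + 2h - 1 \leq 6t + 9$, which is again excluded. So the left-hand side equals $b - h + 1$, and $h \leq t + 2$.
\end{proof}

\noindent The passage to higher $r$ is provided by the next inequality.

\begin{lemma} \label{doubling}
For $g \geq 1$ and $r \geq 2$ one has $t_r + 1 \leq 2(t_{r+1} + 1)$.
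\end{lemma}

\begin{proof}
Let $M$ be the line bundle of a model of minimal degree in $\PP^r$. By \eqref{projection} we have $h^0(M) = r+1$, so $h^1(M) = t_r$. Let $j = \lceil t_r/2 \rceil + 1$. By Lemma~\ref{segre} the set $Z_j(M)$ is non-empty, so there is a $D \in C_j$ with $h^0(M + D) \geq r + 2$. Adjoining a new section to $H^0(M)$ gives a model in $\PP^{r+1}$ of degree at most $s_C(r) + j$. Hence $t_{r+1} \geq t_r + 1 - j \geq (t_r - 1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
The first statement is the case $r = 2$ of the second. Put $T = 2^{r-2}(t+1)$, so that the hypothesis reads $g \geq 6T + 4$, and note that $T \geq r - 1$.

Suppose that $C$ is a double cover of a curve $\Gamma$ of genus $h \leq T + 1$. Then
\[ 4h - 1 + d_{r-1}(\Gamma) \leq 5h + r - 2 \leq 5T + r + 3 \leq g, \]
so Theorem~\ref{formula} applies and gives
\begin{equation} \label{value}
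 t_r = 2h + r - 1 - d_{r-1}(\Gamma).
\end{equation}

If $t_r = t$ then $t_2 + 1 \leq T$ by Lemma~\ref{doubling}. So Theorem~\ref{effective} provides a double cover with $h \leq T + 1$, and \eqref{value} is the required relation. Conversely, suppose that $C$ is a double cover of a curve $\Gamma$ with $2h + r - 1 - d_{r-1}(\Gamma) = t$. Since $d_{r-1}(\Gamma) \leq h + r - 1$, we have $h \leq t \leq T + 1$. Then \eqref{value} shows that $t_r = t$.
\end{proof}

\begin{example}
For $g \geq 6t + 10$ and $t \leq 9$, the curves with $s_C(2) = g + 2 - t$ are the double covers of the following curves $\Gamma$.
\[
\begin{array}{c|cccccccccc}
 t & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 \\ \hline
 (h, \gon(\Gamma)) & (0,1) & (1,2) & \text{none} & (2,2) & (3,3) & (3,2) & (4,3) & (4,2) & (5,3) & (5,2) \\
 & & & & & & & & (5,4) & & (6,4)
\end{array}
\]
Trigonal and hyperelliptic curves of genus $h \geq 3$ give $t = 2h-2$ and $t = 2h-1$. So the gap at $t = 2$ found in \cite{HKO} is the only one.
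\end{example}

\begin{example} \label{general}
Neither theorem holds without a bound on the genus. For an unramified double cover, the formula of Theorem~\ref{formula} would give $s_C(2) = \gon(\Gamma)$, whereas $s_C(2) > \gon(C) \geq \gon(\Gamma)$.

As for Theorem~\ref{classification}, a general curve of genus $3t + 2$ with $t \geq 1$ has $s_C(2) = g + 2 - t$ and is not a double cover. So for $r=2$ the `only if' part needs $g \geq 3t+3$. The `if' part already holds for $g \geq 3t + 2$. Indeed, $t = 2h + 1 - \gon(\Gamma)$ implies $3h \leq 2t + 1$, and then
\[ 4h - 1 + \gon(\Gamma) = 6h - t \leq 3t + 2. \]
In particular, Shin's lower bound is an equality whenever it exceeds the value of $s_C(2)$ for a general curve of genus $g$.
\end{example}

\end{document}
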